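\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Db}{\mathsf D^b}
\newcommand{\K}{\mathsf K_0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
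\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}

\title{Semiorthogonal Decompositions of Non-Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in any semiorthogonal decomposition of a non-ruled complex surface, all components but one have free Grothendieck group and consist of complexes with locally free cohomology outside finitely many rational curves. This proves a $\mathsf K$-theoretic form of a hypothesis of Okawa and shows that a quasi phantom on a surface is indecomposable up to phantoms.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth connected projective surface over $\mathbb C$ and write $\Db(X)$ for its bounded derived category of coherent sheaves. If $p_g(X)=q(X)=0$, then every line bundle is exceptional, so $\Db(X)$ has many semiorthogonal decompositions even when $X$ is minimal. We give a structure theorem which applies to all of them. By a \emph{rational curve} we mean an integral curve with normalization $\bbP^1$.

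\begin{theorem}\label{thm:main}
Assume that $X$ has non-negative Kodaira dimension and let
$$\Db(X)=\langle \cA_1,\dots,\cA_n\rangle$$
be a semiorthogonal decomposition. Then there are an index $k$ and a finite union $Z\subseteq X$ of rational curves such that the following holds for every $i\neq k$.
\begin{enumerate}
\item The cohomology sheaves of every object of $\cA_i$ are locally free on $X\setminus Z$.
\item The group $\K(\cA_i)$ is free of finite rank and injects into the numerical Grothendieck group of $X$. For every smooth projective variety $Y$ the exterior product
$$\K(Y)\otimes\K(\cA_i)\longrightarrow \K(\Db(Y)\boxtimes\cA_i)$$
is bijective.
\end{enumerate}
\end{theorem}

Earlier restrictions on the decompositions of such surfaces come from sections of the canonical bundle. Kawatani--Okawa \cite{KO} showed that in a decomposition with two components, one of them is supported on the canonical base locus. Minimal surfaces of non-negative Kodaira dimension admit no nontrivial decomposition if $q>0$, by Okawa \cite{Oka}, or if $p_g>0$, by Pirozhkov \cite{Pir2}. These results give no information when $p_g=q=0$, which is the main case of Theorem~\ref{thm:main}. For this case Okawa proposed the following.

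\begin{hypothesis}[{\cite[\S1]{Oka}}]\label{hyp:okawa}
On a surface of non-negative Kodaira dimension, all semiorthogonal decompositions are induced by exceptional collections.
\end{hypothesis}

Part (2) of Theorem~\ref{thm:main} says that all components but one behave in $\mathsf K$-theory like categories generated by exceptional collections. In particular, the whole torsion subgroup of $\K(X)$ lies in a single component. For instance, the quasi phantoms on primary Burniat surfaces \cite{AO} and on the Beauville surface \cite{GS} have Grothendieck groups $(\bbZ/2)^6$ and $(\bbZ/5)^3$. No nontrivial direct sum decomposition of these groups comes from a semiorthogonal decomposition; see Corollary~\ref{cor:quasi}.

The theorem also restricts the possible counterexamples to the following conjecture, which goes back to Kuznetsov; see Corollary~\ref{cor:chains}.

\begin{conjecture}[{cf.\ \cite[\S9]{Kuz1}}]\label{conj:noeth}
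Every descending chain of admissible subcategories of $\Db(X)$ stabilizes.
\end{conjecture}

Our results fall short of both Hypothesis~\ref{hyp:okawa} and Conjecture~\ref{conj:noeth}. We do not produce exceptional objects in the components $\cA_i$ with $i\neq k$, and we do not exclude that some of them are phantoms.

As in \cite{KO} and \cite{Pir1}, we study the projections of skyscraper sheaves. We replace the use of (anti)canonical sections by two standard tools: the spectral sequence for morphisms between complexes, as used for exceptional objects in \cite{OU}, and a form of Mukai's lemma \cite[\S2]{Muk}. Lemma~\ref{lem:curves} is an analogue, without any assumption on supports, of Pirozhkov's theorem that one-dimensional components of the support of an admissible subcategory are rational \cite{Pir2}.

\section{Projection Kernels}
We fix notation and recall the facts on semiorthogonal decompositions that we need. Our convention is that $\Db(X)=\langle\cA,\cB\rangle$ requires $\Hom(\cB,\cA)=0$. For a smooth projective variety $Y$, we denote by $\Db(Y)\boxtimes\cA$ the thick subcategory of $\Db(Y\times X)$ generated by exterior products. A nonzero admissible subcategory $\cA$ is a \emph{quasi phantom} if $\K(\cA)$ is finite, and a \emph{phantom} if $\K(\cA)=0$. It is a \emph{universal phantom} if $\K(\Db(Y)\boxtimes\cA)=0$ for all $Y$; see \cite{GO}.

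Let $\Db(X)=\langle\cA,\cB\rangle$ and let $p,q\colon X\times X\to X$ be the two projections. By \cite{Kuz2} there is an exact triangle
$$\mathbf B\longrightarrow\cO_\Delta\longrightarrow\mathbf A$$
in $\Db(X\times X)$ whose Fourier--Mukai transforms, from the first factor to the second, give the decomposition triangle of each object. Moreover
$$\Db(Y\times X)=\langle \Db(Y)\boxtimes\cA,\ \Db(Y)\boxtimes\cB\rangle,$$
and the projection functors of this decomposition are given by the same kernels relative to $Y$. Restricting to $\{x\}\times X$ for a closed point $x$, we obtain
\begin{equation}\label{eq:point}
B_x\xrightarrow{\ \varepsilon\ }\cO_x\xrightarrow{\ \eta\ }A_x,\qquad B_x\in\cB,\quad A_x\in\cA.
\end{equation}

For $B\in\cB$, the perfect complex $Rp_*R\sHom(q^*B,\mathbf A)$ has derived fibers $\RHom(B,A_x)=0$, so it vanishes. Similarly $Rp_*R\sHom(\mathbf B,q^*A)=0$ for $A\in\cA$. Therefore
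\begin{align}
Rp_*R\sHom(q^*B,\mathbf B)&\cong Rp_*R\sHom(q^*B,\cO_\Delta)\cong B^\vee,\label{eq:B}\\
Rp_*R\sHom(\mathbf A,q^*A)&\cong Rp_*R\sHom(\cO_\Delta,q^*A)\cong A\otimes\omega_X^{-1}[-2].\label{eq:A}
\end{align}

We call an object of $\Db(X)$ \emph{locally free at $x$} if all its cohomology sheaves are locally free near $x$. Equivalently, it is a direct sum of shifts of free sheaves on some affine neighborhood of $x$. This property is preserved by taking duals. We call $\mathbf P\in\Db(X\times X)$ \emph{constant near $x$} if $\mathbf P|_{U\times X}\cong\cO_U\boxtimes P$ for some open neighborhood $U$ of $x$ and some $P\in\Db(X)$.

\section{Cohomology of Semiorthogonal Objects}
Write $\Hom^i(E,F)=\Hom(E,F[i])$. If $\cC\subseteq\Db(X)$ is the heart of a bounded t-structure, we put
$$H_\cC(E)=\bigoplus_i H^i_\cC(E)\in\cC.$$
For the standard heart we write $\cH(E)=\bigoplus_i\cH^i(E)$.

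\begin{lemma}\label{lem:ss}
Assume that $\cC\otimes\omega_X=\cC$. If $\Hom^i(B,A)=0$ for all $i$, then
$$\Hom^1(H_\cC(B),H_\cC(A))=0.$$
\end{lemma}
\begin{proof}
The truncation filtrations give a spectral sequence
$$E_2^{s,t}=\bigoplus_i\Hom^s(H_\cC^i(B),H_\cC^{i+t}(A))\Longrightarrow\Hom^{s+t}(B,A).$$
The terms with $s<0$ vanish because $\cC$ is a heart. Those with $s>2$ vanish by Serre duality, since $\cC\otimes\omega_X=\cC$. Hence no nonzero differential enters or leaves the column $s=1$. As the abutment is zero, this column is zero.
\end{proof}

\begin{lemma}[{cf.\ \cite[\S2]{Muk}}]\label{lem:mukai}
Let $E'\to E\to E''$ and $F'\to F\to F''$ be exact triangles with
$$\Hom(E',F'')=0=\Hom^2(E'',F').$$
If $\Hom^1(E,F)=0$, then $\Hom^1(E',F')=0=\Hom^1(E'',F'')$.
\end{lemma}
\begin{proof}
Consider the two compositions
\begin{align*}
&\Hom^1(E,F')\to\Hom^1(E',F')\to\Hom^1(E',F),\\
&\Hom^1(E'',F)\to\Hom^1(E'',F'')\to\Hom^1(E,F'').
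\end{align*}
By assumption, in each row the first map is surjective and the second is injective. Both compositions factor through $\Hom^1(E,F)=0$, so the middle terms vanish.
\end{proof}

For a coherent sheaf $E$, let $T(E)$ be the quotient of its torsion subsheaf by its maximal zero-dimensional subsheaf. Let $S(E)$ be the finite set of points where $E$ modulo torsion is not locally free.

\begin{lemma}\label{lem:sheaves}
Let $E$ and $F$ be coherent sheaves on $X$ with $\Ext^1(E,F)=0$.
\begin{enumerate}
\item If $E$ and $F$ are zero-dimensional, then their supports are disjoint.
\item We have $\Ext^1(T(E),T(F))=0$.
\item We have $S(E)\cap S(F)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\chi(E,F)=0$, so $\Ext^1(E,F)=0$ forces $\Hom(E,F)=0$. Zero-dimensional sheaves with a common point in their supports admit a nonzero morphism.

(2) Fix $d\in\{0,1\}$ and let $E'\subseteq E$ and $F'\subseteq F$ be the maximal subsheaves of dimension at most $d$. Then $\Hom(E',F/F')=0$ and
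$$\Ext^2(E/E',F')=\Hom(F',(E/E')\otimes\omega_X)^*=0,$$
so Lemma~\ref{lem:mukai} applies. Taking $d=1$ shows that $\Ext^1$ vanishes between the torsion subsheaves and between the torsion free quotients. Taking $d=0$ for the torsion subsheaves gives the claim.

(3) By the previous step we may assume that $E$ and $F$ are torsion free. Their double duals are locally free, and the sheaves $Q_E=E^{**}/E$ and $Q_F=F^{**}/F$ have supports $S(E)$ and $S(F)$. Since
$$\Ext^1(Q_E,F^{**})=0=\Ext^1(E^{**},Q_F),$$
Lemma~\ref{lem:mukai} applies to $Q_E[-1]\to E\to E^{**}$ and $Q_F[-1]\to F\to F^{**}$. Thus $\Ext^1(Q_E,Q_F)=0$, and we conclude by (1).
\end{proof}

\section{Projections of Points}
In this section $X$ is any smooth connected projective surface, and $\Db(X)=\langle\cA,\cB\rangle$ is a semiorthogonal decomposition. We use the notation of \eqref{eq:point}.

\begin{lemma}\label{lem:curves}
For every closed point $x$, the sheaves $T(\cH(A_x))$ and $T(\cH(B_x))$ have the same support, and this support is a union of rational curves.
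\end{lemma}
\begin{proof}
Denote the two sheaves by $T_A$ and $T_B$. The connecting maps of \eqref{eq:point} give a morphism $\cH(A_x)\to\cH(B_x)$ which is an isomorphism away from $x$. It induces a morphism $T_A\to T_B$ with the same property, so the supports agree. By Lemmas~\ref{lem:ss} and~\ref{lem:sheaves} we have $\Ext^1(T_B,T_A)=0$. Hence
$$H^1(X,\sHom(T_B,T_A))=0.$$

Let $\nu\colon C\to X$ be the normalization of an irreducible component of the support. The sheaf $V=\nu^*T_B/\mathrm{torsion}$ is a nonzero vector bundle on $C$. Consider the composition
$$\sHom(T_B,T_A)\longrightarrow\sEnd(T_B)\longrightarrow\nu_*\sEnd(V)\xrightarrow{\ \mathrm{tr}\ }\nu_*\cO_C.$$
At the generic point of $\nu(C)$ the first map is bijective, and the identity of $T_B$ is sent to $\operatorname{rk}V\neq0$. So the composition has zero-dimensional cokernel. Its kernel has dimension at most one. It therefore induces a surjection on $H^1$, and $H^1(C,\cO_C)=0$.
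\end{proof}

\begin{proposition}\label{prop:dichotomy}
For every closed point $x$, at most one of $A_x$ and $B_x$ is locally free at $x$. If $x$ lies on no rational curve, then exactly one of them is.
\end{proposition}
\begin{proof}
Suppose that both are locally free at $x$. Over the local ring of $x$, the cone of $A_x[-1]\to B_x$ is then a direct sum of two-term complexes of free modules. This cone is the residue field, which has projective dimension two. This contradiction proves the first assertion.

For the second assertion we use the tilt of $\operatorname{Coh}(X)$ at the zero-dimensional sheaves. Its heart $\cC$ consists of the complexes $E$ such that $\cH^0(E)$ has no nonzero zero-dimensional subsheaf, $\cH^1(E)$ is zero-dimensional, and all other cohomology sheaves vanish. It is stable under tensoring with $\omega_X$. Put
$$M=H_\cC(B_x),\qquad N=H_\cC(A_x).$$
By Lemma~\ref{lem:ss} we have $\Hom^1(M,N)=0$. Lemma~\ref{lem:mukai} applies to the truncation triangles $\cH^0\to(-)\to\cH^1[-1]$ of $M$ and $N$, because $\Ext^{-1}$ and $\Ext^3$ vanish between sheaves. Together with Lemma~\ref{lem:sheaves} it gives
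\begin{equation}\label{eq:disjoint}
S(\cH^0(M))\cap S(\cH^0(N))=\emptyset,\qquad
\operatorname{Supp}\cH^1(M)\cap\operatorname{Supp}\cH^1(N)=\emptyset.
\end{equation}

Outside a finite set, $\cH^0(M)$ agrees with $\cH(B_x)$ and $\cH^0(N)$ agrees with $\cH(A_x)$. Their torsion subsheaves are pure of dimension one or zero. By Lemma~\ref{lem:curves} they are supported on rational curves. Hence $\cH^0(M)$ and $\cH^0(N)$ are torsion free near $x$.

The object $\cO_x[-1]$ lies in $\cC$. A nonzero morphism $E\to\cO_x[-1]$ in $\cC$ is surjective on $\cH^1$, so its fiber lies in $\cC$ and it is an epimorphism. The long exact sequence of \eqref{eq:point} for the heart $\cC$ therefore leaves two cases.

\emph{Case 1: there is an exact sequence $0\to N\to M\to\cO_x[-1]\to0$ in $\cC$.} Then $\cH^0(N)\cong\cH^0(M)$, and $\cH^1(M)$ surjects onto $\cO_x$. By \eqref{eq:disjoint}, the set $S(\cH^0(N))$ is empty and $\cH^1(N)$ vanishes near $x$. So $N$ is a locally free sheaf near $x$.

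\emph{Case 2: there is an exact sequence $0\to\cO_x[-1]\to N\to M\to0$ in $\cC$.} Then
$$0\to\cH^0(N)\to\cH^0(M)\to\cO_x\to\cH^1(N)\to\cH^1(M)\to0$$
is exact, so $\cH^1(M)=0$ by \eqref{eq:disjoint}. Also by \eqref{eq:disjoint}, one of $\cH^0(N)$ and $\cH^0(M)$ is locally free near $x$. If $\cH^0(N)$ is, then the two sheaves coincide near $x$, since they are torsion free there and have the same double dual. So in any event $M$ is a locally free sheaf near $x$.

Finally, if all $H^i_\cC(E)$ are locally free sheaves near $x$, then they are the cohomology sheaves of $E$ near $x$. Thus $A_x$ is locally free at $x$ in Case~1, and $B_x$ is in Case~2.
\end{proof}

\begin{lemma}\label{lem:constant}
If $B_x$ is locally free at $x$, then $\mathbf B$ is constant near $x$. If $\mathbf B$ is constant near $x$, then every object of $\cB$ is locally free at $x$. The same holds for $A_x$, $\mathbf A$ and $\cA$.
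\end{lemma}
\begin{proof}
Choose an affine neighborhood $U$ of $x$ on which $B_x$ is a direct sum of shifts of free sheaves. By \eqref{eq:B} and base change, the restriction map
$$\Hom(\cO_U\boxtimes B_x,\mathbf B|_{U\times X})\longrightarrow\Hom(B_x,B_x)$$
is the map from $H^0(U,B_x^\vee)$ to the degree zero cohomology of the derived fiber of $B_x^\vee$ at $x$. This map is surjective by the choice of $U$. Hence the identity of $B_x$ extends to a morphism $\cO_U\boxtimes B_x\to\mathbf B|_{U\times X}$. The support of its cone is closed and misses $\{x\}\times X$. As $X$ is proper, the cone vanishes after shrinking $U$.

If $\mathbf B$ is constant near $x$ and $B\in\cB$, then \eqref{eq:B} shows that $B^\vee\cong\cO\otimes\RHom(B,B_x)$ near $x$. So $B$ is locally free at $x$.

The statements for $\cA$ follow in the same way from \eqref{eq:A}, using morphisms $\mathbf A|_{U\times X}\to\cO_U\boxtimes A_x$.
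\end{proof}

We will pass from locally constant kernels to $\mathsf K$-theory by the following lemma.

\begin{lemma}\label{lem:class}
Let $\mathbf P\in\Db(X\times X)$ be constant near every point outside a finite union $Z$ of rational curves. Then there are classes $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m\in\K(X)$ with
$$[\mathbf P]=\sum_{j=1}^m\alpha_j\boxtimes\beta_j\quad\text{in }\K(X\times X).$$
\end{lemma}
\begin{proof}
Put $U=X\setminus Z$. Since $U$ is connected, the restrictions of $\mathbf P$ to the fibers $\{x\}\times X$, $x\in U$, are all isomorphic to one object $P$. The category $\Db(X)$ is Krull--Schmidt. Write $P=\bigoplus_j G_j^{\oplus m_j}$ with pairwise non-isomorphic indecomposable objects $G_j$, and denote by $\rad$ the radical of $\Db(X)$.

By Jouanolou's device there is a torsor $W\to U$ under a vector bundle such that $W$ is affine. By homotopy invariance \cite[\S7, Prop.~4.1]{Qui}, pullback gives isomorphisms $\K(U)\cong\K(W)$ and $\K(U\times X)\cong\K(W\times X)$. Let $\mathbf P_W$ be the pullback of $\mathbf P$ to $W\times X$, and set
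$$M_j=\cH^0\bigl(Rp_*R\sHom(q^*G_j,\mathbf P_W)\bigr).$$
Let $N_j\subseteq M_j$ be the image of the composition map $\bigoplus_l M_l\otimes\rad(G_j,G_l)\to M_j$. Locally on $W$, this inclusion is isomorphic to
$$\cO\otimes\rad(G_j,P)\subseteq\cO\otimes\Hom(G_j,P).$$
So $V_j=M_j/N_j$ is locally free of rank $m_j$.

As $W$ is affine, we can choose splittings $V_j\to M_j$, and these define a morphism
$$\bigoplus_j V_j\boxtimes G_j\longrightarrow\mathbf P_W.$$
Over each closed point of $W$ it is invertible modulo the radical, hence invertible. It is therefore an isomorphism. Since $\K(X)\to\K(U)$ is surjective, the class $[\mathbf P]$ agrees on $U\times X$ with a sum of exterior products of classes in $\K(X)$.

By the localization sequence, the difference comes from the Grothendieck group of coherent sheaves on $Z\times X$. The normalization of $Z$ is a disjoint union of copies of $\bbP^1$ and is an isomorphism outside a finite set. So this group is generated by direct images from copies of $\bbP^1\times X$ and from fibers $\{z\}\times X$. These are sums of exterior products by the projective bundle formula.
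\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $X$ have non-negative Kodaira dimension. Then $X$ is not uniruled, so it contains only countably many rational curves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat a decomposition $\Db(X)=\langle\cA,\cB\rangle$. Let $U_\cA$ and $U_\cB$ be the open sets of points near which $\mathbf A$, respectively $\mathbf B$, is constant. By Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:constant}, these sets are disjoint, and their union contains every closed point which lies on no rational curve. As $X$ is irreducible, one of them is empty.

Suppose that $U_\cA=\emptyset$. The closed set $X\setminus U_\cB$ is covered by countably many rational curves, and hence by finitely many. Let $Z$ be their union. By Lemma~\ref{lem:constant}, the category $\cB$ satisfies (1).

By Lemma~\ref{lem:class} we can write $[\mathbf B]=\sum_j\alpha_j\boxtimes\beta_j$. Let $\beta'_j\in\K(\cB)$ be the projection of $\beta_j$. Let $Y$ be smooth and projective and let $\gamma\in\K(\Db(Y)\boxtimes\cB)$. Applying the projection functor twice to $\gamma$ gives
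\begin{equation}\label{eq:expansion}
\gamma=\sum_{j=1}^m a_j(\gamma)\boxtimes\beta_j',\qquad\text{where}\quad
a_j(\gamma)=\mathrm{pr}_{Y*}(\gamma\cdot\mathrm{pr}_X^*\alpha_j)\in\K(Y).
\end{equation}
If $Y$ is a point, this reads $\gamma=\sum_j\chi(\gamma\cdot\alpha_j)\,\beta_j'$. So the identity of $\K(\cB)$ factors through $\bbZ^m$, and $\K(\cB)$ is free of finite rank. The same formula shows that a numerically trivial class in $\K(\cB)$ is zero. For arbitrary $Y$, formula \eqref{eq:expansion} and its special case show that $\gamma\mapsto\sum_j a_j(\gamma)\otimes\beta'_j$ is inverse to the exterior product. Hence $\cB$ satisfies (2).

If $U_\cB=\emptyset$, the same argument applies to $\cA$. Call an admissible subcategory \emph{small} if it satisfies (1) and (2) for some finite union $Z$ of rational curves. We have shown that $\cA$ or $\cB$ is small. A semiorthogonal component of a small subcategory is small, because the groups and maps in (2) split into direct sums.

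Now let $\Db(X)=\langle\cA_1,\dots,\cA_n\rangle$, and let $k\in\{0,\dots,n\}$ be minimal such that $\langle\cA_{k+1},\dots,\cA_n\rangle$ is small. Such a $k$ exists because the zero category is small. We have $k\geq1$ because $\Db(X)$ contains all skyscraper sheaves. By minimality $\langle\cA_k,\dots,\cA_n\rangle$ is not small, so $\langle\cA_1,\dots,\cA_{k-1}\rangle$ is. Thus $\cA_i$ is small for all $i\neq k$, and we take for $Z$ the union of the corresponding curves.
\end{proof}

\begin{corollary}\label{cor:quasi}
Let $S$ be any smooth connected projective complex surface, and let $\cQ_1,\dots,\cQ_r\subseteq\Db(S)$ be a semiorthogonal sequence of quasi phantoms. Then at most one of the groups $\K(\cQ_i)$ is nonzero. In particular, in a semiorthogonal decomposition of a quasi phantom on $S$, all nonzero components but at most one are phantoms.
\end{corollary}
\begin{proof}
Complete the sequence to a semiorthogonal decomposition of $\Db(S)$. If $S$ has non-negative Kodaira dimension, the claim follows from Theorem~\ref{thm:main}, since a finite free abelian group is zero. Otherwise $S$ is an iterated blow-up of $\bbP^2$ or of a $\bbP^1$-bundle over a curve. Then $\K(S)$ is the direct sum of a free group and a divisible group, so it has no nonzero finite direct summand.
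\end{proof}

\begin{corollary}\label{cor:chains}
Let $X$ have non-negative Kodaira dimension and let $\cB_1\supsetneq\cB_2\supsetneq\cdots$ be an infinite chain of admissible subcategories of $\Db(X)$. Then for $i\gg0$ the category $\cQ_i=\cB_i\cap\cB_{i+1}^\perp$ is a universal phantom, and its objects have locally free cohomology outside a finite union of rational curves.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $\langle\cB_1^\perp,\cQ_1,\dots,\cQ_r,\cB_{r+1}\rangle$ for every $r$. It follows that at most one $\cQ_i$ is not small. The numerical Grothendieck group of $X$ has finite rank and is additive in semiorthogonal decompositions. So by (2) we have $\K(\cQ_i)=0$ for $i\gg0$. By (2) again, $\K(\Db(Y)\boxtimes\cQ_i)=0$ for all $Y$.
\end{proof}

\begin{remark}
If $X$ contains no rational curve, as is the case for fake projective planes and for the Beauville surface, then $Z$ is empty. All components but one then consist of complexes whose cohomology sheaves are vector bundles. Theorem~\ref{thm:main} fails for $C\times\bbP^1$ with $C$ a curve of positive genus, whose derived category has two components equivalent to $\Db(C)$. Corollary~\ref{cor:quasi} fails in dimension three for the same reason, as one sees on the product of the Beauville surface with $\bbP^1$.
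\end{remark}

\end{document}
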